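\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Oscillatory entropies for isothermal fluids]
{Oscillatory entropies and global existence\\ for isothermal gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35Q31, 76N10}
\keywords{Isothermal Euler equations, vacuum, entropy solution, compensated compactness}

\begin{abstract}
We give a short proof of the theorem of Huang and Wang and of LeFloch and
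Shelukhin that the isothermal Euler equations in one space dimension have a
global entropy solution whenever the Riemann invariants $\rho e^{\pm u}$ are
initially bounded. Vacuum is allowed. The proof also yields the compactness of
entropy solutions.

The Young measure is reduced by a single inequality. Tartar's commutation
relation, written for two complex entropies of modulus $\sqrt\rho$ and their
conjugates, gives a reverse Cauchy--Schwarz inequality. At high frequency this
inequality says that the characteristic function of each of the Riemann
invariants $\ln\rho\pm u$ has modulus one. The approximate solutions come from
the ordinary viscosity method, and their density is kept positive by the maximum
principle. We also show that the growth condition on the initial velocity cannot
be relaxed to an arbitrary multiple of $1+|\ln\rho|$.
\end{abstract}

\maketitle

\section{Introduction}

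The motion of an isothermal gas with density $\rho\ge0$, velocity $u$ and
momentum $m=\rho u$ is described by
\begin{equation}\label{euler}
\del_t\rho+\del_x m=0,\qquad
\del_t m+\del_x\Big(\frac{m^2}{\rho}+\rho\Big)=0 .
\end{equation}
Units are chosen so that the sound speed is $1$. We write $U=(\rho,m)$,
abbreviate \eqref{euler} as $\del_tU+\del_xF(U)=0$, and prescribe
\begin{equation}\label{data}
U|_{t=0}=U_0=(\rho_0,m_0).
\end{equation}

Nishida \cite{Nishida} solved this problem for data of bounded variation away
from the vacuum. Bounded measurable data with vacuum were treated by Huang and
Wang \cite{HW} and, by a different method, by LeFloch and Shelukhin \cite{LS}.
Both proofs use compensated compactness, and in both the main task is to show
that a Young measure is a Dirac mass. The vacuum makes this delicate, since the
velocity may grow there like $|\ln\rho|$.

Our purpose is to give a simpler proof. It occupies Sections 3 to 6, and the
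reduction of the Young measure takes one page. Apart from elementary facts on
parabolic equations, we quote only the Young measure theorem, Murat's lemma and
the div-curl lemma.

\section{Main result}

Let $\Pi=\RR\times(0,T)$, where $0<T\le\infty$. For $\rho>0$ we set
$$
R:=\ln\rho,\qquad w:=R+u,\qquad z:=R-u,\qquad W:=e^w,\qquad Z:=e^z ,
$$
and we put $W=Z=0$ at the vacuum $U=0$. Given $A,M,c>0$, we work with the
following compact subsets of the $(\rho,m)$-plane:
\begin{align*}
\Sigma_A&:=\{0\le\rho\le A,\ |m|\le\rho\ln(A/\rho)\}=\{W\le A,\ Z\le A\},\\
K(M,c)&:=\{0\le\rho\le M,\ |m|\le c\rho\,(1+|\ln\rho|)\}.
\end{align*}
Each meets the line $\rho=0$ at the origin only. The set $\Sigma_A$ is convex, and
\begin{equation}\label{incl}
\Sigma_A\subset K\big(A,\max(1,\ln A)\big).
\end{equation}

Let $K$ be one of these sets. A {\sl weak entropy pair} on $K$ is a pair
$\eta,q\in C(K)$ which vanishes at the origin, is of class $C^2$ in the interior
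of $K$, and satisfies $\nabla q=\nabla\eta\,DF$ there. In the variables $(R,u)$
this condition is
\begin{equation}\label{pair}
q_R=u\,\eta_R+\eta_u,\qquad q_u=\eta_R+u\,\eta_u .
\end{equation}
The pair is {\sl convex} if the Hessian $D^2\eta$ in the variables $(\rho,m)$ is
non-negative. An {\sl entropy solution} of \eqref{euler}--\eqref{data} with
values in $K$ is a measurable map $U:\Pi\to K$ such that
\begin{equation}\label{ineq}
\iint_\Pi\big(\eta(U)\,\varphi_t+q(U)\,\varphi_x\big)\,dxdt
+\int_\RR\eta(U_0)\,\varphi(\cdot,0)\,dx\ge0
\end{equation}
for all convex weak entropy pairs on $K$ and all non-negative
$\varphi\in C_c^\infty(\RR\times[0,T))$.

This class of pairs contains the one used in \cite{LS}, where $C^1$ regularity up
to the vacuum is also required. It contains $\pm(\rho,m)$ and
$\pm(m,m^2/\rho+\rho)$, so that entropy solutions are weak solutions. It also
contains the energy pair
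$$
\eta_*=\tfrac12\rho u^2+\rho\ln\rho,\qquad q_*=u\,(\eta_*+\rho).
$$

\begin{theorem}\label{main}
{\rm (Existence for bounded Riemann invariants.)}
For every $A>0$ and every measurable $U_0:\RR\to\Sigma_A$, the problem
\eqref{euler}--\eqref{data} has an entropy solution with values in $\Sigma_A$.
This solution is the limit almost everywhere of a sequence of smooth viscous
approximations.
\end{theorem}

Non-negative functions $W_0,Z_0\in L^\infty(\RR)$ define data in $\Sigma_A$ as
soon as $A$ bounds both of them. Hence Theorem \ref{main} contains
\cite[Theorem 2.2]{LS}, from which the other existence statements of that paper
are derived. In the physical variables it gives the following.

\begin{corollary}\label{cor}
{\rm (Existence in the physical variables.)}
Let $\rho_0,u_0$ be measurable functions with
$$
0\le\rho_0\le M,\qquad |u_0|\le\beta+|\ln\rho_0|\quad\text{where }\rho_0>0,
$$
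for some constants $M,\beta\ge1$, and let $m_0=\rho_0u_0$. Then
\eqref{euler}--\eqref{data} has an entropy solution such that
$$
0\le\rho\le e^c,\qquad |m|\le c\rho\,(1+|\ln\rho|),\qquad c:=\beta+2\ln M .
$$
\end{corollary}

Indeed, $\rho_0e^{|u_0|}\le e^\beta M^2=e^c$, so Theorem \ref{main} and
\eqref{incl} apply with $A=e^c$.

Corollary \ref{cor} gives \cite[Theorems 2.1 and 2.3]{LS} with two amendments.
Those theorems are stated for bounded data with
\begin{equation}\label{c0}
|m_0|\le c_0\,\rho_0\,(1+|\ln\rho_0|),
\end{equation}
where $c_0$ is arbitrary, and with $c$ depending on $c_0$ alone. Their derivation
in \cite{LS} needs $W_0$ and $Z_0$ to be bounded. Condition \eqref{c0} ensures
this only when $c_0\le1$, and the bound then involves $\sup\rho_0$. Both
amendments are necessary for solutions that conserve mass and momentum and
satisfy the energy inequality. We show in Section 7 that for $c_0>1$ there may be
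no such solution in any of the sets $K(M,c)$, and that $c$ cannot be chosen
independently of $\sup\rho_0$.

The compactness statement \cite[Theorem 2.4]{LS}, with entropy solutions
understood as above, needs no restriction on the constants.

\begin{theorem}\label{compact}
{\rm (Compactness of entropy solutions.)}
Let $M,c>0$. Let $U_n:\Pi\to K(M,c)$ be measurable maps which satisfy
$\del_t\eta(U_n)+\del_xq(U_n)\le0$ in $\Pi$ for all convex weak entropy pairs on
$K(M,c)$. Then a subsequence converges almost everywhere to a map $U$ with the
same property. If the $U_n$ are entropy solutions whose data converge almost
everywhere to $U_0$, then $U$ is an entropy solution with data $U_0$.
\end{theorem}

Two observations shorten the proof:
\begin{itemize}
\item the commutation relation implies a reverse Cauchy--Schwarz inequality for
complex entropies of modulus $\sqrt\rho$ (Lemma \ref{key});
\item the viscous system preserves the one-sided bound $u_x<1/(2\eps)$, which
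keeps the density positive (Lemma \ref{visc}).
\end{itemize}

The general scheme is that of Tartar \cite{Tartar}, Murat \cite{Murat1,Murat2}
and DiPerna \cite{DiPerna1,DiPerna2}. Within it, LeFloch and Shelukhin \cite{LS}
perturb the flux, rescale to small densities, construct an entropy kernel from a
Bessel function, and study regularized products of its singularities. None of
these steps is needed here.

The closest earlier work is that of Huang and Wang \cite{HW}; see also
\cite[Section 2]{CHW}. We take from them the exponential entropies $\eta_\xi$ of
Section 4 and the idea of continuing the commutation relation analytically in
$\xi$. They use the continuation to reach strong entropies, which do not vanish
at the vacuum. We continue only to the unit circle, through entropies that remain
bounded, so that the identity theorem suffices.

Three further ideas have antecedents. The determinant identity behind Lemma
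\ref{key} is a variant of the three-entropy identity of Lions, Perthame and
Souganidis \cite{LPS} and of Chen and LeFloch \cite{CL}. The high-frequency limit
is an oscillatory counterpart of DiPerna's use of Lax's entropies
\cite{DiPerna1}. A one-sided bound on $u_x$ was used to exclude the vacuum for
Navier--Stokes equations with degenerate viscosity by Constantin, Drivas, Nguyen
and Pasqualotto \cite{CDNP}. To our knowledge, Lemma \ref{key} and the reduction
based on it are new.

The proof runs as follows.

\smallskip
{\sl Step 1.} We construct smooth viscous solutions with values in $\Sigma_A$
(Section 3).

\smallskip
{\sl Step 2.} We check that $\eta_\xi$ is convex for small real $\xi$ and is a
plane wave of amplitude $\sqrt\rho$ on the unit circle (Section 4).

\smallskip
{\sl Step 3.} We show that the commutation relation for small real $\xi$ forces a
probability measure to be a Dirac mass (Section 5).

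\smallskip
{\sl Step 4.} We verify this relation for the Young measures and pass to the
limit (Section 6).

\section{Viscous approximation}

For $\eps>0$ consider the system
\begin{equation}\label{parab}
U_t+F(U)_x=\eps\,U_{xx}.
\end{equation}

\begin{lemma}\label{visc}
{\rm (Global smooth solutions.)}
Consider smooth periodic data with values in the interior of $\Sigma_A$ and with
$2\eps\,u_x<1$. Then \eqref{parab} has a smooth periodic solution for all
$t\ge0$, with values in the interior of $\Sigma_A$.
\end{lemma}

\begin{proof}
The flux $F$ is smooth in $\{\rho>0\}$. The usual contraction argument for
Duhamel's formula gives a smooth periodic solution with $\rho>0$ on a maximal
interval $[0,T_*)$. If $T_*<\infty$, the range of this solution lies in no
compact subset of $\{\rho>0\}$. For $t<T_*$ the system reads
\begin{equation}\label{Ru}
\begin{split}
R_t+uR_x+u_x&=\eps\,(R_{xx}+R_x^2),\\
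u_t+uu_x+R_x&=\eps\,(u_{xx}+2R_xu_x).
\end{split}
\end{equation}
The sum and the difference of these equations are
\begin{align*}
w_t+(u+1-\eps w_x)\,w_x-\eps w_{xx}&=-\eps u_x^2\le0,\\
z_t+(u-1-\eps z_x)\,z_x-\eps z_{xx}&=-\eps u_x^2\le0 .
\end{align*}
By the maximum principle, $\max_xw$ and $\max_xz$ do not increase. Thus $U$
remains in the interior of $\Sigma_A$, which is the classical invariant region
\cite{CCS}.

Differentiating the second equation in \eqref{Ru}, we find that $p:=u_x$ satisfies
$$
p_t+(u-2\eps R_x)\,p_x-\eps p_{xx}=(2\eps p-1)\,R_{xx}-p^2 .
$$
Suppose that $p$ reaches the value $1/(2\eps)$ for the first time at some point.
There $p_t\ge0$, $p_x=0$ and $p_{xx}\le0$, so the left-hand side is non-negative.
The right-hand side equals $-p^2<0$, a contradiction. Hence $u_x<1/(2\eps)$, and
the first equation in \eqref{Ru} gives
$$
R_t+(u-\eps R_x)\,R_x-\eps R_{xx}>-\frac1{2\eps}.
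$$
By the maximum principle again, $\rho\ge e^{-t/(2\eps)}\min_x\rho(x,0)$. On
bounded time intervals $U$ therefore stays in a compact subset of $\{\rho>0\}$,
and $T_*=\infty$.
\end{proof}

Now let $U_0:\RR\to\Sigma_A$ be measurable. Restrict $U_0$ to $[-n,n)$, extend it
periodically, and mollify at scale $1/n$. Call the result $V_n$, and set
$$
U_{0,n}:=\Big(1-\frac1n\Big)V_n+\frac1n\,\Big(\frac A2,0\Big).
$$
These data converge to $U_0$ almost everywhere. By convexity they take values in
the interior of $\Sigma_A$. Choose $\eps_n\in(0,1/n)$ so small that their
velocity satisfies $2\eps_n\del_xu_{0,n}<1$, and let $U_n$ be the solution given
by Lemma \ref{visc}. For every weak entropy pair on $\Sigma_A$, multiplication of
\eqref{parab} by $\nabla\eta(U_n)$ gives
\begin{equation}\label{balance}
\begin{split}
&\del_t\eta(U_n)+\del_xq(U_n)=\eps_n\,\del_x^2\eta(U_n)-\mu_n,\\
&\mu_n:=\eps_n\,D^2\eta(U_n)(\del_xU_n,\del_xU_n).
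\end{split}
\end{equation}

\section{A family of exponential entropies}

Throughout Sections 4 and 5 we fix $K=K(M,c)$. For
$\xi\in\CC\setminus\{\pm1\}$ and $\rho>0$, define as in \cite{HW}
\begin{equation}\label{eta}
\eta_\xi:=e^{aR+bu},\qquad q_\xi:=(u+\xi)\,\eta_\xi,\qquad
a:=\frac1{1-\xi^2},\quad b:=\frac{\xi}{1-\xi^2},
\end{equation}
and set $\eta_\xi=q_\xi=0$ at the vacuum. The equations \eqref{pair} hold because
$b=a\xi$ and $1+b\xi=a$.

\subsection{Complex parameters}

On the imaginary axis we have $\re a>0$ and $\re b=0$. On the unit circle we have
$\re a=1/2$ and $\re b=0$. Hence the open set
$\{\xi\ne\pm1:\ \re a>c\,|\re b|\}$ contains the connected set
$$
[-i,i]\,\cup\,\{|\xi|=1,\ \xi\ne\pm1\}.
$$
Let $G$ be the connected component that contains this set. Then $G$ also contains
the real interval $|\xi|<\xi_0:=\min(1,1/c)$.

\begin{lemma}\label{decay}
{\rm (Behavior at the vacuum.)}
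For each compact subset of $G$ there are $C,\kappa>0$ such that
$|\eta_\xi|+|q_\xi|\le C\rho^\kappa$ on $K$ for all $\xi$ in that subset.
\end{lemma}

\begin{proof}
Only the range $0<\rho\le1$ needs attention. There $|u|\le c\,(1-R)$, so that
$$
\ln|\eta_\xi|\le\big(\re a-c\,|\re b|\big)R+c\,|\re b| .
$$
The extra factor $u+\xi$ in $q_\xi$ grows at most like $|\ln\rho|$.
\end{proof}

We parametrize the upper half of the unit circle by
$$
\xi(s):=\frac{s+i}{s-i},\qquad s>0 .
$$
Then $1/(1-\xi)=(1+is)/2$ and $1/(1+\xi)=(1-i/s)/2$. Since
$$
aR+bu=\frac{w}{2(1-\xi)}+\frac{z}{2(1+\xi)},
$$
the corresponding entropies are the plane waves
\begin{equation}\label{wave}
\eta_{\xi(s)}=\sqrt\rho\;\exp\Big(\frac i4\Big(sw-\frac zs\Big)\Big).
\end{equation}

\subsection{Real parameters}

\begin{lemma}\label{convex}
{\rm (Convexity.)}
For $0<\xi<\xi_0$, the pair $(\eta_\xi,q_\xi)$ is a convex weak entropy pair on
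$K$. Moreover, for $\rho>0$ and $X\in\RR^2$,
\begin{equation}\label{hess}
\xi^2\,(\nabla\eta_\xi\cdot X)^2\le\eta_\xi\,D^2\eta_\xi(X,X).
\end{equation}
\end{lemma}

\begin{proof}
Continuity at the vacuum follows from Lemma \ref{decay}. The function
$\psi:=\rho\,e^{\xi m/\rho}$ is convex in $(\rho,m)$, as is $\rho f(m/\rho)$ for
any convex $f$. Since $\eta_\xi=\psi^a$ with $a>1$ and $(a-1)/a=\xi^2$, we obtain
\[
D^2\eta_\xi(X,X)\ge a(a-1)\,\psi^{a-2}(\nabla\psi\cdot X)^2
=\xi^2\,\eta_\xi^{-1}(\nabla\eta_\xi\cdot X)^2 .\qedhere
\]
\end{proof}

\section{Reduction of the Young measure}

Let $\nu$ be a probability measure on $K$, and write $\la f\ra:=\int f\,d\nu$.
Since $\eta_\xi q_\zeta-\eta_\zeta q_\xi=(\zeta-\xi)\eta_\xi\eta_\zeta$, Tartar's
commutation relation for the pairs \eqref{eta} takes the form
\begin{equation}\label{tartar}
(\zeta-\xi)\,\la\eta_\xi\eta_\zeta\ra
=\la\eta_\xi\ra\la q_\zeta\ra-\la\eta_\zeta\ra\la q_\xi\ra .
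\end{equation}

\begin{theorem}\label{reduction}
{\rm (Reduction to a Dirac mass.)}
If \eqref{tartar} holds for all rational $\xi,\zeta\in(0,\xi_0)$, then $\nu$ is a
Dirac mass.
\end{theorem}

\subsection{A reverse Cauchy--Schwarz inequality}

By \eqref{wave}, the left-hand side of the next inequality is at most
$\la\rho\ra$ for any measure $\nu$. The commutation relation bounds it from below.

\begin{lemma}\label{key}
Under the assumption of Theorem \ref{reduction}, we have for all $r,s>0$
\begin{equation}\label{reverse}
\big|\big\la\eta_{\xi(r)}\,\overline{\eta_{\xi(s)}}\big\ra\big|
\ \ge\ \frac{2\sqrt{rs}}{r+s}\;\la\rho\ra .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, both sides of \eqref{tartar} are holomorphic in $\xi\in G$
for fixed $\zeta\in G$, and conversely. The identity theorem, applied to one
variable at a time, shows that \eqref{tartar} holds on $G\times G$.

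The right-hand side of \eqref{tartar} is the determinant $[v_\xi,v_\zeta]$ of the
vectors $v_\xi:=(\la\eta_\xi\ra,\la q_\xi\ra)$ and $v_\zeta$ in $\CC^2$. Any four
vectors in $\CC^2$ satisfy Pl\"ucker's identity
$$
[v_1,v_4]\,[v_2,v_3]=[v_1,v_3]\,[v_2,v_4]-[v_1,v_2]\,[v_3,v_4].
$$
Take $\xi=\xi(r)$ and $\zeta=\xi(s)$, and apply this identity to
$v_\xi,v_{\bar\xi},v_\zeta,v_{\bar\zeta}$, evaluating each determinant by
\eqref{tartar}. We have $\eta_{\bar\xi}=\overline{\eta_\xi}$ and
$|\eta_\xi|^2=\rho$, and likewise for $\zeta$. Therefore
\begin{equation}\label{identity}
|\xi-\bar\zeta|^2\,\big|\la\eta_\xi\overline{\eta_\zeta}\ra\big|^2
=|\xi-\zeta|^2\,\big|\la\eta_\xi\eta_\zeta\ra\big|^2
+4\,\im\xi\,\im\zeta\,\la\rho\ra^2 .
\end{equation}
To obtain \eqref{reverse}, drop the first term on the right and substitute
\[
|\xi-\bar\zeta|^2=\frac{4\,(r+s)^2}{(1+r^2)(1+s^2)},\qquad
4\,\im\xi\,\im\zeta=\frac{16\,rs}{(1+r^2)(1+s^2)} .\qedhere
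\]
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

All integrands below are understood to vanish at the vacuum. By \eqref{wave}, the
inequality \eqref{reverse} reads
$$
\Big|\Big\la\rho\,\exp\Big(\frac i4\,(r-s)\,w
-\frac i4\Big(\frac1r-\frac1s\Big)z\Big)\Big\ra\Big|
\ge\frac{2\sqrt{rs}}{r+s}\,\la\rho\ra .
$$
Fix $h>0$. First take $r=s+4h$ and let $s\to\infty$. Then take $1/r=1/s+4h$ and
let $s\to0$. In both cases $r/s\to1$, and dominated convergence gives
$$
|\la\rho\,e^{ihw}\ra|\ge\la\rho\ra,\qquad
|\la\rho\,e^{-ihz}\ra|\ge\la\rho\ra .
$$
The first inequality says that
$$
\iint\rho\rho'\,\big(1-\cos(h(w-w'))\big)\,d\nu(U)\,d\nu(U')\le0 .
$$
Integrate over $h\in(0,1)$. Since $\int_0^1(1-\cos hy)\,dh>0$ for $y\ne0$, the
function $w$ is constant $\nu$-almost everywhere on $\{\rho>0\}$. The same holds
for $z$. Thus
$$
\nu=\alpha\,\delta_P+(1-\alpha)\,\delta_0
$$
for some state $P$ of positive density and some $\alpha\in[0,1]$. For
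$\xi\ne\zeta$, the relation \eqref{tartar} now becomes
$(\alpha-\alpha^2)\,\eta_\xi(P)\,\eta_\zeta(P)=0$. Hence $\alpha=0$ or
$\alpha=1$. \qed

\section{Convergence and compactness}

We use three classical results; see \cite{Tartar,Murat1,Murat2} or the book
\cite{Dafermos}.

\smallskip
{\sl Young measures.} Let $K\subset\RR^2$ be compact and let $U_n:\Pi\to K$ be
measurable. There are a subsequence and probability measures $\nu_{x,t}$ on $K$
such that $f(U_n)$ converges weakly-$\star$ in $L^\infty(\Pi)$ to
$\int f\,d\nu_{x,t}$ for all $f\in C(K)$. If almost every $\nu_{x,t}$ is a Dirac
mass, a further subsequence converges almost everywhere.

\smallskip
{\sl Murat's lemma.} Suppose that a bounded sequence in
$W^{-1,\infty}_\loc(\Pi)$ is the sum of a relatively compact sequence in
$H^{-1}_\loc(\Pi)$ and a locally bounded sequence of measures. Then it is
relatively compact in $H^{-1}_\loc(\Pi)$.

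\smallskip
{\sl Div-curl lemma.} For $j=1,2$, let $(f^j_n,g^j_n)$ converge weakly-$\star$ in
$L^\infty(\Pi)$ to $(f^j,g^j)$, and let $\del_tf^j_n+\del_xg^j_n$ be relatively
compact in $H^{-1}_\loc(\Pi)$. Then $f^1_ng^2_n-f^2_ng^1_n$ converges to
$f^1g^2-f^2g^1$ in the sense of distributions.

\begin{lemma}\label{criterion}
{\rm (Compactness criterion.)}
Let $U_n:\Pi\to K(M,c)$ be measurable. Suppose that, for each $\xi\in(0,\xi_0)$,
$$
\del_t\eta_\xi(U_n)+\del_xq_\xi(U_n)=\del_xg_n-\mu_n,
$$
where $g_n\to0$ in $L^2_\loc(\Pi)$ and the $\mu_n$ are non-negative measures.
Then a subsequence of $U_n$ converges almost everywhere.
\end{lemma}

\begin{proof}
The functions $\eta_\xi(U_n)$ and $q_\xi(U_n)$ are uniformly bounded. Hence the
left-hand side is bounded in $W^{-1,\infty}_\loc$, and testing with non-negative
cutoff functions shows that the sequence $\mu_n$ is locally bounded. By Murat's
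lemma the left-hand side is relatively compact in $H^{-1}_\loc$.

Pass to a subsequence that generates Young measures $\nu_{x,t}$. By the div-curl
lemma, almost every $\nu_{x,t}$ satisfies \eqref{tartar} for all rational
$\xi,\zeta\in(0,\xi_0)$. By Theorem \ref{reduction}, it is a Dirac mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_n$ be the viscous solutions of Section 3. By \eqref{incl} they take values
in a fixed set $K(M,c)$ containing $\Sigma_A$. Write \eqref{balance} for the pair
$(\eta_\xi,q_\xi)$ with $0<\xi<\xi_0$. Then $\mu_n\ge0$, and for
$\varphi\in C_c^\infty(\Pi)$
$$
\iint_\Pi\mu_n\varphi\,dxdt
=\iint_\Pi\big(\eta_\xi(U_n)\,(\varphi_t+\eps_n\varphi_{xx})
+q_\xi(U_n)\,\varphi_x\big)\,dxdt .
$$
So $\mu_n$ is bounded in $L^1_\loc(\Pi)$. By \eqref{hess}, the function
$g_n:=\eps_n\del_x\eta_\xi(U_n)$ satisfies
$$
g_n^2\le\eps_n\,\xi^{-2}\,\eta_\xi(U_n)\,\mu_n\longrightarrow0
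\qquad\text{in }L^1_\loc(\Pi).
$$
By Lemma \ref{criterion}, a subsequence of $U_n$ converges almost everywhere to a
map $U:\Pi\to\Sigma_A$.

Now let $(\eta,q)$ be any convex weak entropy pair on $\Sigma_A$, and let
$\varphi\in C_c^\infty(\RR\times[0,T))$ be non-negative. By \eqref{balance},
$$
\iint_\Pi\big(\eta(U_n)\,(\varphi_t+\eps_n\varphi_{xx})
+q(U_n)\,\varphi_x\big)\,dxdt
+\int_\RR\eta(U_{0,n})\,\varphi(\cdot,0)\,dx\ge0 .
$$
Since $\eta$ and $q$ are continuous on the compact set $\Sigma_A$, dominated
convergence gives \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
A non-negative distribution is a measure. By Lemma \ref{convex}, we may therefore
apply Lemma \ref{criterion} with $g_n=0$. The entropy inequalities, with or
without the initial term, pass to the limit by dominated convergence.
\end{proof}

\section{Necessity of the conditions on the data}

This section is not used in the proofs above. It justifies the two amendments
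described after Corollary \ref{cor}. Here a {\sl solution} is only required to
satisfy \eqref{ineq} for $\pm(\rho,m)$, $\pm(m,m^2/\rho+\rho)$ and
$(\eta_*,q_*)$.

\begin{proposition}
{\rm (Two counterexamples.)}
\begin{itemize}
\item[(a)] For each $c_0>1$ there are data satisfying $0<\rho_0\le1$ and
\eqref{c0} which have no solution with values in $K(M,c)$, whatever $M$, $c$ and
$T$ may be.
\item[(b)] For each $c$ and $T$ there are bounded data with $m_0=0$ which have no
solution with values in $K(M,c)$, whatever $M$ may be.
\end{itemize}
\end{proposition}

\begin{proof}
We use the relative energy method of Dafermos \cite{Dafermos79} and DiPerna
\cite{DiPerna79}. Let $U$ be a solution with values in $K(M,c)$. Let $\bar U$ be
a locally Lipschitz solution on $\RR\times[0,\tau]$, where $\tau<T$, with
$\bar\rho>0$. Set
$$
E:=\tfrac12\rho\,(u-\bar u)^2+\rho\ln(\rho/\bar\rho),\qquad
H:=E-\rho+\bar\rho,\qquad Q:=uE-\bar u\,(\rho-\bar\rho).
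$$
Test the conservation laws for $U$ with $\varphi\,\nabla\eta_*(\bar U)$ and
subtract the result from the energy inequality. This gives
\begin{equation}\label{rel}
H_t+Q_x\le-\bar u_x\,\rho\,(u-\bar u)^2\le2\,|\bar u_x|\,H
\end{equation}
in the weak sense, with initial value $H(U_0,\bar U(\cdot,0))$. Only $\bar U$ is
differentiated in this computation, so $U$ may contain vacuum.

\smallskip
\noindent{\bf Step 1.} {\sl Local uniqueness.}
Suppose that $\bar U$ takes values in a compact set
$\bar K\subset\{\rho>0\}$. On $K(M,c)\times\bar K$ the functions $H$ and $Q$ are
continuous, and $H>0$ off the diagonal. Near the diagonal, $H$ is comparable to
$|U-\bar U|^2$ and $Q=O(|U-\bar U|^2)$. Hence $|Q|\le\sigma H$ for some
$\sigma=\sigma(M,c,\bar K)>0$. If the two solutions have the same data on
$|x-x_0|<1$, then \eqref{rel} and Gronwall's lemma give $U=\bar U$ almost
everywhere in the region $|x-x_0|<1-\sigma t$, $0<t<\tau$.

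\smallskip
\noindent{\bf Step 2.} {\sl Proof of (a).}
Let $B>0$ and $S>1$. For $1\le t\le S$ and $x\ge0$ define
$$
(\bar\rho,\bar u):=
\begin{cases}
(B/t,\ x/t), & x\le t\ln t,\\
(B/s,\ \ln s), & x=t\ln s+s-t\ \text{ with } t\le s\le S,\\
(B/S,\ \ln S), & x\ge t\ln S+S-t .
\end{cases}
$$
Extend $\bar\rho$ as an even function of $x$ and $\bar u$ as an odd one. The
result is Lipschitz continuous, and it solves \eqref{euler}. This is immediate in
the first and last regions. In the middle region $\ln\bar\rho+\bar u$ is constant
and $\bar u_t+(\bar u-1)\bar u_x=0$, which gives \eqref{Ru} with $\eps=0$.

Take $S=e^{c_0n}$ and $B=e^{(c_0-1)n}$, and apply the symmetry
$(t,u)\mapsto(S-t,-u)$. We obtain a solution $\bar U_n$ on a time interval
$[0,\tau_n]$, with compact range $\bar K_n\subset\{\rho>0\}$, such that
$$
\bar\rho_n(\cdot,0)=e^{-n},\qquad |\bar u_n(\cdot,0)|\le c_0n,\qquad
\bar\rho_n(0,\tau_n)=e^{(c_0-1)n}.
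$$
A dilation of $(x,t)$ preserves these properties and the set $\bar K_n$. We may
thus assume that $\tau_n<1/n$ and $\sigma(n,n,\bar K_n)\,\tau_n<1/2$.

Define $U_0(x):=\bar U_n(x-2n,0)$ for $2n-1\le x<2n+1$, $n\ge1$, and
$U_0(x):=(1,0)$ for $x<1$. These data satisfy \eqref{c0}. Let $U$ be a solution
with values in $K(M,c)$, and let $n>\max(M,c,1/T)$. By Step 1, $U$ coincides with
$\bar U_n(x-2n,t)$ for $|x-2n|<1/2$ and $0<t<\tau_n$. Hence
$M\ge e^{(c_0-1)n}$ for all large $n$, which is impossible.

\smallskip
\noindent{\bf Step 3.} {\sl Proof of (b).}
Let $y(t)$ solve $y\ddot y=1$ with $y(0)=1$ and $\dot y(0)=0$. Then
$\dot y=\sqrt{2\ln y}\to\infty$ as $t\to\infty$. The classical Gaussian flow
$$
\bar\rho=\frac By\,e^{-x^2/(2y^2)},\qquad \bar u=\frac{\dot y}{y}\,x
$$
solves \eqref{euler} and starts from rest. Choose $\tau$ with $\dot y(\tau)>c$,
and take $B=\sqrt e\,y(\tau)$. At the point $(y(\tau),\tau)$ we have $\bar\rho=1$
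and $\bar u>c$. So $\bar U$ lies outside every $K(M,c)$ near that point. By
dilation invariance it is enough to treat the case $T>\tau$. It remains to show
that a solution $U$ with the same data and with values in $K(M,c)$ would equal
$\bar U$ for $t<\tau$.

Separating the cases $\rho\ge e^{-|x|}$ and $\rho<e^{-|x|}$, we find
\begin{equation}\label{tail}
\rho\,(1+|\ln\rho|)^j\le C\,(1+|x|)^j\rho+C\,e^{-|x|/2},\qquad j=1,3 .
\end{equation}
Test the mass equation with $\phi:=(1+x^2)^3(1+\delta x^2)^{-4}$. This weight is
integrable and satisfies $(1+|x|)\,|\phi'|\le C\phi$ uniformly in
$\delta\in(0,1)$. By \eqref{tail} with $j=1$ and Gronwall's lemma,
$\int\rho\,\phi\,dx\le C$ for almost every $t<\tau$. Letting $\delta\to0$ gives
$\int\rho\,(1+x^2)^3dx\le C$. Since
$$
H+|Q|\le C\,(1+x^2)\,\big(\rho\,(1+|\ln\rho|)^3+\bar\rho\big),
$$
the bound \eqref{tail} with $j=3$ shows that $H$ and $Q$ are integrable on
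$\RR\times(0,\tau)$. We may therefore integrate \eqref{rel} over the whole line.
As $\bar u_x\ge0$, this gives $H=0$, that is, $U=\bar U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHW} \textsc{Chen G.-Q., Huang F.-M., and Wang T.-Y.,}
Isothermal limit of entropy solutions of the Euler equations for isentropic gas
dynamics, arXiv:2202.02235.

\bibitem{CL} \textsc{Chen G.-Q. and LeFloch P.G.,}
Compressible Euler equations with general pressure law,
Arch. Rational Mech. Anal. 153 (2000), 221--259.

\bibitem{CCS} \textsc{Chueh K.N., Conley C.C., and Smoller J.A.,}
Positively invariant regions for systems of nonlinear diffusion equations,
Indiana Univ. Math. J. 26 (1977), 373--392.

\bibitem{CDNP} \textsc{Constantin P., Drivas T.D., Nguyen H.Q., and Pasqualotto F.,}
Compressible fluids and active potentials,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 145--180;
arXiv:1803.04492.

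\bibitem{Dafermos79} \textsc{Dafermos C.M.,}
The second law of thermodynamics and stability,
Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{Dafermos} \textsc{Dafermos C.M.,}
{\sl Hyperbolic conservation laws in continuum physics,}
Grundlehren Math. Wiss. 325, Springer Verlag, 2000.

\bibitem{DiPerna79} \textsc{DiPerna R.J.,}
Uniqueness of solutions to hyperbolic conservation laws,
Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{DiPerna1} \textsc{DiPerna R.J.,}
Convergence of approximate solutions to conservation laws,
Arch. Rational Mech. Anal. 82 (1983), 27--70.

\bibitem{DiPerna2} \textsc{DiPerna R.J.,}
Convergence of the viscosity method for isentropic gas dynamics,
Commun. Math. Phys. 91 (1983), 1--30.

\bibitem{HW} \textsc{Huang F.-M. and Wang Z.,}
Convergence of viscosity solutions for isothermal gas dynamics,
SIAM J. Math. Anal. 34 (2002/03), 595--610.

\bibitem{LS} \textsc{LeFloch P.G. and Shelukhin V.,}
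Symmetries and global solvability of the isothermal gas dynamics equations,
Arch. Rational Mech. Anal. 175 (2005), 389--430; arXiv:math/0701100.
Theorem numbers refer to the arXiv version.

\bibitem{LPS} \textsc{Lions P.-L., Perthame B., and Souganidis P.E.,}
Existence and stability of entropy solutions for the hyperbolic systems of
isentropic gas dynamics in Eulerian and Lagrangian coordinates,
Comm. Pure Appl. Math. 49 (1996), 599--638.

\bibitem{Murat1} \textsc{Murat F.,}
Compacit\'e par compensation,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. 5 (1978), 489--507.

\bibitem{Murat2} \textsc{Murat F.,}
L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout
$q<2$, J. Math. Pures Appl. 60 (1981), 309--322.

\bibitem{Nishida} \textsc{Nishida T.,}
Global solution for an initial boundary value problem of a quasilinear hyperbolic
system, Proc. Japan Acad. 44 (1968), 642--646.

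\bibitem{Tartar} \textsc{Tartar L.,}
Compensated compactness and applications to partial differential equations,
in ``Nonlinear analysis and mechanics: Heriot-Watt Symposium'', Vol.~IV,
Res. Notes in Math. 39, Pitman, 1979, pp.~136--212.

\end{thebibliography}
\end{document}
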